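\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\conn}{\leftrightsquigarrow}

\begin{document}
\title[Dipole-Conserving Lattice Gases in Higher Dimensions]
{Dipole-Conserving Lattice Gases in Higher Dimensions:
Absence of Freezing and the Finite-Size Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice gases on a $d$-dimensional box of side $N$ whose moves are the
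rearrangements inside cubes of side $\ell$ that conserve the particle number and
the dipole moment. In one dimension these systems are frozen below density
$1/(\ell-2)$. We first prove that there is no frozen phase when $d\ge2$: for
every $\ell\ge3$, every on-site capacity and every nontrivial density, one
communicating class fills all but a vanishing fraction of a typical symmetry
sector. We then show that a finite system freezes at a density of exact order
$(\log N)^{-(d-1)}$. In contrast, a frozen phase exists in every dimension if all
discrete harmonic moments are conserved. As far as we know, the first result is
the first proof of weak Hilbert space fragmentation at low density for these
models.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dipole-Conserving Lattice Gases and Main Questions}
A dipole-conserving lattice gas is a particle system that cannot move its center
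of mass. Each site of $\Lambda_N=\{1,\dots,N\}^d$ holds at most $q$ particles,
where $q=1$ is the exclusion rule and $q=\infty$ describes bosons. A move
rearranges the particles in a cube of side $\ell$ and preserves both their number
and the sum of their positions. The basic example is a pair of nearby particles
hopping in opposite directions, as in $0110\leftrightarrow1001$. An isolated
particle cannot move. Such rules are the standard models of fracton dynamics, and
related constraints have been realized in tilted optical lattices \cite{Adl24}.

A \emph{sector} is the set of configurations with a given particle number and
dipole moment. It splits into many communicating classes. In the quantum
literature these are called Krylov sectors, and the splitting is called Hilbert
space fragmentation \cite{KHN20,Sal20}. The fragmentation is \emph{weak} if one
class fills almost all of the sector, and \emph{strong} if every class is a
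vanishing fraction of it. Only in the weak case can a typical initial state relax
to equilibrium. This raises two questions: \emph{at which densities is the
fragmentation weak, and how large must the system be for this to be seen?} We
answer both for $d\ge2$.

\subsection{Known Results and Open Questions}
In one dimension, Morningstar, Khemani and Huse \cite{MKH20} discovered a
\emph{freezing transition} between the two behaviors. Pozderac, Speck, Feng, Huse
and Skinner \cite{Poz23} located it at density $1/(\ell-2)$ for $q=\infty$.
Classen-Howes, Senese and Prakash \cite{CSP24} studied general $q$.
\begin{itemize}
\item \emph{Frozen regime.} Below density $1/(\ell-2)$, they prove that there is
a positive density of blockages which no particle can cross, and that the
fragmentation is strong.
\item \emph{Thermalizing regime.} Above this density, they find numerically that
the fragmentation becomes weak, apart from a few exceptional models.
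\end{itemize}

For $d\ge2$ there are still exponentially many configurations that admit no move
\cite{KHN20}. Hydrodynamic theories \cite{GLN20,ILN21} assume that they play no
role. To our knowledge it has remained open whether the freezing transition
persists in higher dimensions. One might expect that it does. At low density most
particles are isolated, and, because of the conservation law, no finite group of
particles can travel through empty space. The closest rigorous result we know is
due to Lehmann, Sala, Pollmann and Rakovszky \cite{LSPR23}. They prove
localization in every dimension for a more constrained model, whose move is the
discrete Laplacian, at the smallest nontrivial capacity.

\subsection{Our Achievements}

\subsubsection*{Main Result 1: Absence of a Frozen Phase}
Theorem \ref{thm1} shows that the critical density is zero for all $d\ge2$,
$\ell\ge3$ and $q$. At every density in $(0,q)$, the class of a typical
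configuration misses only a stretched-exponentially small fraction of its sector.
The condition $\ell\ge3$ is optimal.

\subsubsection*{Main Result 2: The Finite-Size Threshold}
Theorem \ref{thm2} shows that a box of side $N$ changes from strong to weak
fragmentation at a density of order $(\log N)^{-(d-1)}$. Thus a dilute system of
density $\rho$ looks frozen up to sizes $\exp(c\rho^{-1/(d-1)})$, although it is
not frozen in the thermodynamic limit.

\subsubsection*{Main Result 3: Freezing under Harmonic Conservation Laws}
The functions $1$ and $x$ span the harmonic functions on $\Z$. Theorem
\ref{thm3} shows that conserving all harmonic moments produces a frozen phase in
every dimension, for every $\ell$ and $q$. In this form the one-dimensional
phenomenon does extend.

\subsubsection*{Ideas of the Proofs}
We adapt two devices that Kim, Lee and Seo \cite{KLS26} used for the facilitated
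exclusion process. In the first, a box that facilitates all nearby jumps is walked
to a target site, where it repairs the configuration. In the second, the system is
divided into islands that never interact, and a large island is excluded because
it would force an unusually dense set in the initial configuration.

In our setting the box cannot walk by itself, since that would move the center of
mass. We therefore let it leave a checkerboard-like trail, which we call a
\emph{cable}. A cable carries the recoil of each hop back to a \emph{station},
where other particles hop in the opposite direction. A station and a cable of
length $R$ need only $O(R)$ particles, and they give access to $R^d$ sites. When
$\rho R^d\gg R$, these sites hold enough material to build a station twice as
large. A single rare seed thus takes control of the whole box. This comparison of
$R$ with $R^d$ is the reason for the difference between $d=1$ and $d\ge2$.

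Growth from a rare seed is a familiar mechanism. It appears in bootstrap
percolation \cite{AL88}, and in the proof by Toninelli, Biroli and Fisher
\cite{TBF05} that Kob--Andersen models have no dynamical transition.

For the frozen regimes, the islands come from a divisible sandpile \cite{LP10}
whose toppled set is exactly conserved by harmonic moves. In one dimension this
invariant plays the role of the fully extended states of \cite{MKH20,Poz23}. To
apply it to dipole conservation in higher dimensions, we project onto the axes
and use the merging argument of Aizenman and Lebowitz \cite{AL88}.

\section{Main Results}

\begin{notation}
We use the following conventions.
\begin{itemize}
\item A \emph{rectangle} is a product of integer intervals. Its sides are measured
in numbers of sites, and it is a \emph{cube} if they are all equal.
\item Distances and $\|\cdot\|$ refer to the supremum norm. Connectedness refers
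to nearest neighbors.
\item Constants $c,C>0$ may change from line to line. They depend only on $d$,
$\ell$, $q$ and an upper bound $\bar\rho<q$ for the density.
\item \emph{With high probability} means with probability tending to one as
$N\to\infty$.
\end{itemize}
\end{notation}

\subsection{Model}
Fix $\ell\ge3$ and $q\in\{1,2,\dots\}\cup\{\infty\}$. A configuration is a map
$\eta:\Lambda_N\to\{0,1,2,\dots\}$ with $\eta\le q$, extended by zero to $\Z^d$.
Its particle number is $|\eta|=\sum_x\eta(x)$ and its dipole moment is
$\sum_x x\,\eta(x)$.

Two configurations differ by a \emph{legal move} if they have the same particle
number and dipole moment and agree outside some cube of side $\ell$. We write
$\eta\conn\xi$ if $\eta$ and $\xi$ are joined by a finite sequence of legal moves.
This is an equivalence relation. Let $\cK(\eta)$ be the class of $\eta$, let
$\cS(\eta)$ be its sector, and put
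\[
\Phi(\eta):=\frac{|\cK(\eta)|}{|\cS(\eta)|}.
\]

For $\rho\in(0,q)$, let $\nu_\rho$ be the product measure whose marginal $\nu$ has
weights $\nu(k)\propto\lambda^k$ for $0\le k\le q$, with $\lambda$ chosen so that
the mean is $\rho$. Conditioned on any sector, $\nu_\rho$ is uniform.

\subsection{Weak Fragmentation at Every Density}

\begin{thm}\label{thm1}
Let $d\ge2$, $\ell\ge3$ and $\rho\in(0,q)$. For all sufficiently large $N$,
\begin{equation}\label{eq:main}
\mathbb{E}_{\nu_\rho}[1-\Phi]\le\exp(-N^{1/4}).
\end{equation}
\end{thm}

\begin{cor}
Under the same assumptions, consider a continuous-time Markov chain whose
transitions are the legal moves, with positive symmetric rates. Choose its initial
state $\eta$ uniformly among the configurations with $\lfloor\rho N^d\rfloor$
particles. With high probability, the long-time limit of its law given $\eta$ is
within $\exp(-N^{1/5})$ of the uniform measure on $\cS(\eta)$ in total variation.
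\end{cor}

\begin{proof}
The limit is uniform on $\cK(\eta)$, so the distance equals $1-\Phi(\eta)$. By the
local limit theorem, $\nu_\rho(|\eta|=\lfloor\rho N^d\rfloor)$ is at least of order
$N^{-d/2}$. Now apply \eqref{eq:main} and Markov's inequality.
\end{proof}

\subsection{Frozen Regimes}
We say that $\eta$ is \emph{$r$-localized} if there are pairwise disjoint subsets of
$\Z^d$, each of diameter at most $r$, with two properties. Together they contain
all particles of $\eta$, and each holds the same number of particles in every
configuration reachable from $\eta$. We call these sets \emph{islands}.

\begin{thm}\label{thm2}
Let $d\ge2$, $\ell\ge3$ and $\bar\rho\in(0,q)$. There are constants $c_0,C_0>0$ such
that the following holds for densities $\rho=\rho_N$.
\begin{enumerate}
\item If $C_0(\log N)^{1-d}\le\rho\le\bar\rho$, then \eqref{eq:main} holds for all
sufficiently large $N$.
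\item If $N^{-1}\le\rho\le c_0(\log N)^{1-d}$, then with high probability under
$\nu_\rho$, the configuration is $C\log N$-localized and $\Phi\le e^{-cN}$.
\end{enumerate}
\end{thm}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. A legal move from $\eta$ to $\eta'$ is
\emph{harmonic} if $\sum_xh(x)\eta(x)=\sum_xh(x)\eta'(x)$ for every
$h:\Z^d\to\mathbb R$ with $\Delta h=0$. For $d=1$ every legal move is harmonic.

\begin{thm}\label{thm3}
Let $d\ge1$ and allow only harmonic moves. There is $\rho_0>0$ such that for every
$\rho\in(0,\rho_0)$, with high probability under $\nu_\rho$, the configuration is
$C\log N$-localized.
\end{thm}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item For $\ell=2$, a legal move preserves the particle number of every coordinate
hyperplane. Theorem \ref{thm1} therefore does not extend to that case.
\item The proof of Theorem \ref{thm1} uses only pairs of opposite nearest-neighbor
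hops inside a cube of side $3$. It applies to any smaller set of moves that
contains these.
\item We do not estimate relaxation times, and we do not determine a sharp constant
in Theorem \ref{thm2}. Conservation of quadrupole or higher moments is not
treated.
\end{itemize}
\end{remark}

\subsubsection*{Organization of the Paper}
Section \ref{sec3} contains the deterministic construction of cables and stations.
In Section \ref{sec4} we grow a station from a seed and prove Theorem
\ref{thm2}-(1), of which Theorem \ref{thm1} is a special case. Section \ref{sec5}
constructs the islands and proves Theorems \ref{thm2}-(2) and \ref{thm3}.

\section{Mobile Boxes, Cables and Stations}\label{sec3}
In this section and the next, $d\ge2$.

\subsection{Transmitting a Hop along a Cable}
A site is \emph{even} or \emph{odd} according to the sum of its coordinates. A set
is \emph{conducting} in $\eta$ if $\eta\ge1$ at its even sites and $\eta<q$ at its
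odd sites. For a unit vector $v$, the \emph{hop} $x\to x+v$ moves one particle from
$x$ to $x+v$. It is \emph{allowed} if $\eta(x)\ge1$ and $\eta(x+v)<q$. Inside a
conducting set, every hop from an even site is allowed. A single hop is not a legal
move, since it changes the dipole moment.

Define \emph{elementary boxes} and \emph{blocks} by
\[
\cB_z:=z+\{0,1\}^d,\qquad \cC_z:=z+\{0,\dots,6\}^d,
\]
and call $z$ their \emph{anchor}. Let $Z$ be a connected set of anchors whose blocks
lie in $\Lambda_N$. We call $W(Z):=\bigcup_{z\in Z}\cC_z$ a \emph{cable}. A
\emph{box of the cable} is an elementary box contained in some $\cC_z$ with
$z\in Z$. An elementary box \emph{serves} a nearest-neighbor bond if the box and the
bond fit together in a cube of side $3$.

The next lemma pairs two distant hops, even if the cable is damaged on a small
set $S$.

\begin{lem}\label{lem:pair}
Let $W=W(Z)$ be a cable and let $S$ be a rectangle with sides at most $3$. Suppose
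that $W\setminus S$ is conducting in $\eta$. Let $x\to x+v$ and $x'\to x'-v$ be
allowed hops along disjoint bonds, both disjoint from $W\setminus S$. Suppose that
each bond is served by a box of the cable that avoids $S$. Then $\eta\conn\eta'$,
where $\eta'$ results from performing both hops.
\end{lem}

\begin{proof}
We first check that the boxes of the cable avoiding $S$ have a connected set of
anchors. The anchors of the elementary boxes in one block form a cube of side $6$.
The anchors of those meeting $S$ form a rectangle $S'$ with sides at most $4$. Each
point of the cube outside $S'$ lies in a coordinate hyperplane section of the cube
that misses $S'$. Such sections exist in every direction, and sections in different
directions intersect. Hence the cube minus $S'$ is connected. For neighboring
$z,z'\in Z$, the two cubes share a rectangle with sides at least $5$, which is not
contained in $S'$. This proves the claim.

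Take boxes $B_0,\dots,B_n$ of the cable, avoiding $S$ and with consecutive anchors
adjacent, such that $B_0$ serves the first bond and $B_n$ serves the second. Since
$d\ge2$, each $B_i$ contains a bond $\{y_i,y_i-v\}$ with $y_i$ even. Let $\eta_i$ be
obtained from $\eta$ by the hops $x\to x+v$ and $y_i\to y_i-v$. These are allowed and
use disjoint bonds. All the configurations
\[
\eta,\ \eta_0,\ \dots,\ \eta_n,\ \eta'
\]
lie in the same sector, and consecutive ones agree outside a cube of side $3$.
\end{proof}

\subsection{Stations}
Put $\kappa:=200d\,7^d$ and $T:=10^6\kappa$. Let
$Q=a+\{0,\dots,R-1\}^d\subset\Lambda_N$ be a cube of side $R\ge R_0$, where $R_0$ is a
large constant. Set $r=\lfloor R/10\rfloor$ and $s=\lfloor R/100\rfloor$. The
\emph{corners} of $Q$ are the $2^d$ subcubes of side $r$ that contain a vertex of $Q$.
The station of $Q$ will lie in the subcube
\[
H:=a+re_1+\{0,\dots,r-1\}^d,
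\]
which is disjoint from the corners. All choices below are fixed once for each $Q$.

\subsubsection*{Lanes}
A \emph{lane} is a straight segment of $2s$ sites. For each $i\le d$, choose $T$ lanes
parallel to $e_i$; they form the $i$-th \emph{counterweight}. Choose $T$ further lanes
parallel to $e_1$; they form the \emph{store}. We place all lanes in $H$, at distance
at least $20$ from each other and from the complement of $H$. This is possible for
large $R$, because each of the $d+1$ families fits in a cube of side $R/50$.

\subsubsection*{The permanent cable}
An anchor $z$ is \emph{free} if $\cC_z$ meets no lane. The anchors whose blocks meet a
given lane form a rectangle. The \emph{ring} of the lane is the set of anchors at
distance exactly $1$ from this rectangle. Each ring is connected and consists of free
anchors.

Join one ring to each of the others by a shortest lattice path. Let $Z_0$ consist of
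the rings and the free anchors on these paths. A path can enter or leave one of the
rectangles only through its ring, so $Z_0$ is connected. Put $W_0:=W(Z_0)$, and let
$M(Q)$ be the union of $W_0$ and the lanes. Then
\begin{equation}\label{eq:size}
M(Q)\subset H,\qquad |M(Q)|\le CR.
\end{equation}

We shall use the following property.
\begin{equation}\label{eq:side}
\parbox{0.82\textwidth}{If a rectangle $S$ is disjoint from a bond of a lane, then
some box of $W_0$ serves this bond and avoids $S$.}
\end{equation}
Indeed, let the bond be $\{x,x+e_i\}$. For every $j\ne i$ it is served by
$\cB_{x+e_j}$ and by $\cB_{x-2e_j}$. These lie in the blocks anchored at the ring
points $x+e_j$ and $x-7e_j$. The bond and $S$ have disjoint projections on some axis
$k$. If $k=i$, all these boxes avoid $S$. Otherwise one of the two boxes with $j=k$
does.

\subsubsection*{States and loads}
Order the $2sT$ sites of the store. For an integer $k$ with $|k|\le sT$, the store is
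in state $k$ if its first $sT+k$ sites hold one particle each and the others are
empty.

In the $i$-th counterweight, put one particle on each of the first $s$ sites of every
lane. Fix a sequence of $Ts^2$ hops in direction $e_i$, each to an empty site, that
brings these particles to the last $s$ sites. For an integer $p_i$ with
$|p_i|\le Ts^2/2$, state $p_i$ is the arrangement after $Ts^2/2+p_i$ hops. Thus a
change of $p_i$ by $\pm1$ is an allowed hop in direction $\pm e_i$.

Write $\sigma_{k,p}$ for the resulting configuration on the lanes, where
$p=(p_1,\dots,p_d)$. Put
\[
m(x):=\Bigl(1,\frac{x-a}{R}\Bigr)\in\mathbb L:=\Z\times(R^{-1}\Z)^d .
\]
The \emph{load} of the state $(k,p)$ is
\[
\sum_x\bigl(\sigma_{k,p}(x)-\sigma_{0,0}(x)\bigr)\,m(x)=\Bigl(k,\frac{p+b_k}{R}\Bigr),
\]
where $b_k\in\Z^d$ depends only on $k$ and satisfies $\|b_k\|\le|k|R$. We have
$s\ge R/200$. Hence every $\mu\in\mathbb L$ with $\|\mu\|\le\kappa R$ is the load of
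exactly one state, and this state satisfies
\begin{equation}\label{eq:slack}
|k|\le\kappa R<sT,\qquad \|p\|\le2\kappa R^2\le Ts^2/2-20R.
\end{equation}

\begin{defn}
A configuration \emph{carries the station of $Q$ with load $\mu$} if it equals $1$ on
the even sites of $W_0$, equals $0$ on the odd sites of $W_0$, and has its lanes in the
state with load $\mu$. The station is \emph{idle} if $\|\mu\|\le K:=4(d+1)$.
\end{defn}

\subsection{A Station Controls a Larger Cube}
In this subsection $Q'$ is a cube of side at most $10R$ with
$Q\subset Q'\subset\Lambda_N$. Thus $\|m(x)\|\le10$ on $Q'$.

Suppose that $\eta$ carries the station of $Q$ with load $\mu$. Let
$x\in Q'\setminus M(Q)$ and $\epsilon\in\{\pm1\}$ satisfy $0\le\eta(x)+\epsilon\le q$. We
write $\eta^{x,\epsilon}$ for the configuration obtained by adding $\epsilon$ to $\eta(x)$
and changing the load to $\mu-\epsilon m(x)$. It lies in the sector of $\eta$. We first
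reach it when $x$ touches a conducting cable.

\begin{lem}\label{lem:transfer}
Let $Z\supset Z_0$ be a connected set of free anchors such that $W=W(Z)$ lies in $Q'$ and
is conducting in $\eta$. Suppose that $x\notin W$ is a nearest neighbor of a site of $W$,
and that $\mu$ and $\mu-\epsilon m(x)$ have norm at most $\kappa R$. Then
$\eta\conn\eta^{x,\epsilon}$.
\end{lem}

\begin{proof}
The two signs are exchanged by swapping $\eta$ and $\eta^{x,\epsilon}$, so let
$\epsilon=1$. We first ignore the dipole moment and carry the last particle of the store
to $x$ by allowed hops. Between steps it rests as an extra particle on an odd site of
$W$, where there is room for it, and the rest of $W$ is as in $\eta$. There are two kinds
of steps, each confined to a rectangle $S$.

\emph{Straight steps.} Suppose the particle is at $y$, and $y+v$ and $y+2v$ lie in one
block of $W$. Let $S=\{y,y+v,y+2v\}$. If $y+v$ is odd, perform the hop $y\to y+v$. If
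$y+v$ is even, perform $y+v\to y+2v$ and then $y\to y+v$; this moves the extra particle
to $y+2v$.

To find a serving box, choose $e_j$ orthogonal to $v$. On at least one side of $S$ in
the direction $\pm e_j$, the block has two further layers. These contain an elementary
box that runs alongside $\{y+v,y+2v\}$. It avoids $S$ and serves both bonds of $S$.

\emph{Diagonal steps.} Let $z\in Z$ and $S=\cB_{z+(2,\dots,2)}$. Suppose the particle is
at an odd site $y\in S$, and $y+v+v'\in S$ with $v$ orthogonal to $v'$. Perform
$y+v\to y+v+v'$ and then $y\to y+v$. Every bond of $S$ is served by one of the boxes
$S\pm2e_j$, which lie in $\cC_z$ and avoid $S$.

Straight steps join any two odd sites of a block that are congruent modulo $2\Z^d$.
Diagonal steps join all the odd congruence classes. Neighboring blocks share odd sites,
so the particle can travel between any two odd sites of $W$. It enters $W$ from the store
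by a straight step with $v=e_2$. It leaves $W$ by the reverse of a straight step from $x$.
Such a step exists: if $x+v$ lies in a block and $x$ does not, then $x+2v$ lies in that
block.

We now restore the conservation law. Pair each hop of this journey, say in direction
$\pm e_i$, with the hop that changes $p_i$ by $\mp1$. The accumulated displacement of the
journey never exceeds $10R+2$ in norm. By \eqref{eq:slack}, the counterweights therefore
stay within their range. During each step, $W\setminus S$ is conducting and $S$ is
disjoint from the counterweights. By \eqref{eq:side} and Lemma \ref{lem:pair}, each pair
of hops can be realized by legal moves.

At the end, $x$ has gained one particle and nothing else has changed off the lanes. The
lanes are in some state $(k-1,p')$, whose load is $\mu-m(x)$ by conservation.
\end{proof}

Next we walk a block to an arbitrary target, as in \cite[Section 3]{KLS26}, and then walk
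it back.

\begin{lem}\label{lem:reach}
If $\|\mu\|\le R$, then $\eta\conn\eta^{x,\epsilon}$ for every $x\in Q'\setminus M(Q)$ and
every $\epsilon\in\{\pm1\}$ with $0\le\eta(x)+\epsilon\le q$.
\end{lem}

\begin{proof}
The site $x$ lies in a block $\cC_z\subset Q'$ with $z$ free. This is clear if $x$ is at
distance more than $6$ from all lanes. Otherwise $x$ is that close to exactly one lane, and
is separated from it in some coordinate. We then take a block that has $x$ on a face and
extends away from the lane in that coordinate.

Take a shortest lattice path $z_0,\dots,z_n=z$ from $Z_0$ to $z$. Its length is at most
$10dR$, and its blocks lie in $Q'$. Its anchors are free: coming from $z$, the path could
reach a non-free anchor only through a ring, and the rings belong to $Z_0$. Let $i\ge1$ be
the first index with $x\in\cC_{z_i}$.

We add $\cC_{z_1},\dots,\cC_{z_{i-1}}$ to the cable one after another. Each site of the next
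block either belongs to the current cable or is a neighbor of it. A site that is not
conducting is an empty even site or a full odd site. One application of Lemma
\ref{lem:transfer} makes it conducting. Once all sites of the block are conducting, we add
its anchor to $Z$.

After these additions, $x$ is a neighbor of the cable and does not belong to it. We change
$\eta(x)$ by Lemma \ref{lem:transfer}. We then undo the earlier changes in reverse order,
using for each of them the cable that was used to make it.

There are at most $10d\,7^dR$ earlier changes. Hence the norm of the load never exceeds
\[
R+10\,(10d\,7^dR+1)\le\kappa R,
\]
and every application of Lemma \ref{lem:transfer} is justified.
\end{proof}

To change many sites without overloading the station, we use the Steinitz lemma in the form
of \cite{GS80}. It states that in an $n$-dimensional normed space, finitely many vectors of
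norm at most $1$ and sum zero can be ordered so that every partial sum has norm at most $n$.

\begin{lem}\label{lem:key}
Let $\eta$ and $\xi$ lie in the same sector and agree outside $Q'$. If both carry an idle
station of $Q$, then $\eta\conn\xi$.
\end{lem}

\begin{proof}
Let $\mu$ and $\mu'$ be the two loads. Write $\xi-\eta$ on $Q'\setminus M(Q)$ as a sum of unit
changes $\epsilon_t$ at sites $x_t$, where all changes at one site have the same sign.
Performed in any order, they keep the occupations between $0$ and $q$. Since $\eta$ and $\xi$
lie in the same sector,
\[
\sum_t\epsilon_t\,m(x_t)=\mu-\mu'.
\]
Apply the Steinitz lemma to these vectors together with $\mu'-\mu$. All of them have norm at
most $2K$. Deleting the extra vector leaves an order in which the partial sums have norm at
most $2K(d+2)$.

Make the changes in this order. The norm of the load stays below $K+2K(d+2)\le R$, so Lemma
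\ref{lem:reach} realizes each of them. The final load is $\mu'$, and hence the final
configuration is $\xi$.
\end{proof}

\section{Growth from a Seed and Proof of Theorems \ref{thm1} and \ref{thm2}-(1)}\label{sec4}

\subsection{Building a Larger Station}
Let $A$ be a large integer constant. We choose $A$ first and then take $R_0$ large and even.
A cube $Q$ of side $R\ge R_0$ is \emph{rich} in $\eta$ if
\begin{itemize}
\item $M(Q)$ holds at most $AR$ particles, and
\item each corner of $Q$ has at least $A^2R$ sites with $\eta=0$ and at least $A^2R$ sites
with $\eta=1$.
\end{itemize}
The next lemma only asserts that a certain configuration exists. Lemma \ref{lem:key} will
supply the legal moves.

\begin{lem}\label{lem:rich}
If $Q$ is rich in $\eta$, then some $\eta'\in\cS(\eta)$ carries an idle station of $Q$ and
agrees with $\eta$ outside $M(Q)$ and the corners of $Q$.
\end{lem}

\begin{proof}
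Overwrite $\eta$ on $M(Q)$ by the station with load zero, and call the result $\zeta$. Put
\[
\mu=(\mu_0,\mu_*):=\sum_x(\zeta(x)-\eta(x))\,m(x)\in\mathbb L .
\]
By \eqref{eq:size}, its Euclidean norm satisfies $|\mu|\le\sqrt{d+1}\,(C+A)R$. We reduce
$\mu$ by editing the corners.

Let $g(u)=\mu_0+\mu_*\cdot u$, and let $g_0$ be its value at the center of $[0,1]^d$. Choose
the corner of $Q$ on which every term $\mu_{*,i}(u_i-1/2)$ has the sign of $g_0$, where
$u=(x-a)/R$ and zero may be given either sign. On this corner $\mu\cdot m(x)$ has constant
sign, and
\[
|\mu\cdot m(x)|\ge|g_0|+\tfrac25\|\mu_*\|_1\ge\tfrac14|\mu| .
\]
The last inequality follows from $|\mu|\le|g_0|+\frac32\|\mu_*\|_1$.

If the sign is positive, change a $1$ in this corner to $0$. Otherwise change a $0$ to $1$.
When $|\mu|\ge K=4(d+1)$, the new discrepancy has squared norm at most
\[
|\mu|^2-\tfrac12|\mu|+d+1\le\bigl(|\mu|-\tfrac18\bigr)^2 .
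\]
Repeating this step, we reach $|\mu|<K$ after at most $8\sqrt{d+1}\,(C+A)R$ edits. For large
$A$ this is at most $A^2R$, so no corner runs out of suitable sites. Finally, put the lanes in
the state with load $-\mu$.
\end{proof}

Let $R_j=2^jR_0$, and let $n$ be the index with $N/10<R_n\le N/5$. For a site
$o\in[2N/5,3N/5]^d$, define
\[
Q_j(o):=o+\{-R_j/2,\dots,R_j/2-1\}^d\quad(0\le j\le n),\qquad Q_{n+1}(o):=\Lambda_N .
\]
The side of $Q_{j+1}$ is at most ten times that of $Q_j$. The corners of $Q_{j+1}$ and the set
$M(Q_{j+1})$ are disjoint from $Q_j$.

We call $o$ a \emph{seed} of $\eta$ if $\eta$ carries the station of $Q_0(o)$ with load zero
and the cubes $Q_1(o),\dots,Q_{n+1}(o)$ are rich in $\eta$.

\begin{lem}\label{lem:seed}
If $\eta$ and $\xi$ lie in the same sector and each has a seed, then $\eta\conn\xi$.
\end{lem}

\begin{proof}
Let $o$ be a seed of $\eta$. We construct configurations $\eta_j\conn\eta$ that carry an idle
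station of $Q_j$ and agree with $\eta$ outside $Q_j$. Start with $\eta_0=\eta$.

Given $\eta_j$ with $j\le n$, the cube $Q_{j+1}$ is still rich in $\eta_j$. Let $\eta_{j+1}$ be
the configuration provided by Lemma \ref{lem:rich}. It agrees with $\eta_j$ on $Q_j$ and
outside $Q_{j+1}$. Both configurations therefore carry an idle station of $Q_j$, and Lemma
\ref{lem:key} gives $\eta_j\conn\eta_{j+1}$.

Thus $\eta$ is connected to a configuration carrying an idle station of $\Lambda_N$, and so is
$\xi$. This station does not depend on the seed. Lemma \ref{lem:key} with $Q=Q'=\Lambda_N$
connects the two configurations.
\end{proof}

\subsection{Probability of a Seed}

\begin{lem}\label{lem:prob}
There is $C_0$ such that, for large $N$ and $C_0(\log N)^{1-d}\le\rho\le\bar\rho$, the
$\nu_\rho$-probability that there is no seed is at most $2\exp(-N^{1/3})$.
\end{lem}

\begin{proof}
The parameter $\lambda$ increases with $\rho$. So it is bounded for $\rho\le\bar\rho$, and it is
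bounded away from $1$ when $q=\infty$. This gives, uniformly in $\rho\le\bar\rho$,
\[
\min\{\nu(0),\nu(1)\}\ge c\rho,\qquad \sum_ke^{ck}\nu(k)\le2 .
\]

Consider a cube $Q$ of side $R\ge R_0$. By \eqref{eq:size}, the first condition for richness
fails with probability at most $2^{CR}e^{-cAR}$. This is at most $e^{-R}$ for large $A$. For the
second condition, choose in each corner $2A^2R$ disjoint groups of at least $cR^{d-1}$ sites. It
suffices that each group in the first half contains a $0$ and each group in the second half
contains a $1$. Hence
\begin{equation}\label{eq:rich}
\nu_\rho(Q\text{ is rich})\ge(1-e^{-R})\bigl(1-e^{-c\rho R^{d-1}}\bigr)^{CR}.
\end{equation}

\emph{Large scales.} Take $C_0\ge1$. If $R>\sqrt N$, then $\rho R^{d-1}\ge\sqrt N/\log N$. By
\eqref{eq:rich} and a union bound, all cubes in $\Lambda_N$ of side greater than $\sqrt N$ are
rich, except with probability at most $\exp(-N^{1/3})$.

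\emph{Small scales.} Let $h$ be the last index with $R_h\le\sqrt N$. Let $E(o)$ be the event that
the configuration carries the station of $Q_0(o)$ with load zero and that
$Q_1(o),\dots,Q_h(o)$ are rich. These conditions concern disjoint sets of sites, so they are
independent. The first has probability at least $(c\rho)^C$. Put
\[
u_j=\rho^{1/(d-1)}R_j,\qquad \psi(u)=-u\log\bigl(1-e^{-cu^{d-1}}\bigr).
\]
We have $\psi(u)\le C\min\{\sqrt u,1/u\}$ and $u_{j+1}=2u_j$, so $\sum_j\psi(u_j)\le C$. Therefore
\eqref{eq:rich} gives
\[
\nu_\rho(E(o))\ge c\,(c\rho)^C\exp\Bigl(-C\rho^{-1/(d-1)}\sum_j\psi(u_j)\Bigr)
\ge\exp\bigl(-C_1\rho^{-1/(d-1)}\bigr)
\]
for a constant $C_1$. If $C_0\ge(2C_1)^{d-1}$, the right-hand side is at least $N^{-1/2}$.

We can choose at least $cN^{d/2}\ge cN$ centers $o$ whose cubes $Q_h(o)$ are disjoint. The
corresponding events $E(o)$ are independent, so all of them fail with probability at most
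$\exp(-c\sqrt N)$. Combining the two scales proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}-(1)]
Sample $\eta$ from $\nu_\rho$, and then sample $\xi$ uniformly from $\cS(\eta)$. The law of $\xi$ is
again $\nu_\rho$. By Lemmas \ref{lem:seed} and \ref{lem:prob},
\[
\mathbb E_{\nu_\rho}[1-\Phi]=\mathbb P\bigl(\xi\notin\cK(\eta)\bigr)
\le2\,\nu_\rho(\text{no seed})\le4\exp(-N^{1/3}).
\]
This proves Theorem \ref{thm2}-(1). Theorem \ref{thm1} is the case $\rho=\bar\rho$.
\end{proof}

\section{Island Decomposition and Proof of Theorems \ref{thm2}-(2) and \ref{thm3}}\label{sec5}

\subsection{A Conserved Dense Set}
In this subsection $d\ge1$, and we consider finite configurations on $\Z^d$ with no bound on the
occupations. Put
\[
\gamma=\gamma_d:=\frac{(2d)^{-d\ell-1}}{2\ell^2}.
\]
We use the basic properties of the divisible sandpile with capacity $\gamma$
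\cite[Section 3]{LP10}. For finitely supported $\eta\ge0$, there is a pointwise least function
$w=w_\eta\ge0$ such that
\begin{equation}\label{eq:sand}
\eta+\Delta w\le\gamma .
\end{equation}
The set $D(\eta):=\{w_\eta>0\}$ is finite, and equality holds in \eqref{eq:sand} on $D(\eta)$.

\begin{lem}\label{lem:island}
The set $D(\eta)$ has the following properties.
\begin{enumerate}
\item If $\eta\le\eta'$, then $D(\eta)\subset D(\eta')$.
\item Every connected component $I$ of $D(\eta)$ is dense, meaning that
$\sum_{x\in I}\eta(x)\ge\gamma|I|$.
\item Every cube of side $\ell$ that holds a particle of $\eta$ is contained in $D(\eta)$.
\item If $\eta$ and $\eta'$ differ by a harmonic move, then $D(\eta)=D(\eta')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from minimality. For (2), sum the equality in \eqref{eq:sand} over $I$. Since $w$
vanishes on the outer boundary of $I$, we have $\sum_{x\in I}\Delta w(x)\le0$.

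For (3), note that \eqref{eq:sand} implies, for neighbors $y$ and $y'$,
\[
2d\,(w(y)+\gamma)\ge\eta(y)+w(y')+\gamma .
\]
Hence $w+\gamma\ge(2d)^{-n-1}$ at graph distance $n$ from a particle. On a cube of side $\ell$ that
holds a particle, this gives
\begin{equation}\label{eq:wlower}
w\ge(2\ell^2-1)\gamma\ge\ell^2\gamma .
\end{equation}

For (4), suppose that $\eta'\ne\eta$ and that the move takes place in the cube $B$. Then $B$ holds a
particle of each configuration. The functions on $\Z^d$ form the algebraic dual of the finitely
supported ones, and the harmonic functions form the annihilator of the image of $\Delta$. Therefore
$\eta'-\eta=\Delta u$ for some finitely supported $u$. If $x$ is an extreme point of the support of
$u$ in a coordinate direction $v$, then $\Delta u(x+v)=u(x)\ne0$, so $x+v\in B$. Thus $u$ vanishes
outside $B$ and on the boundary layer of $B$.

Put $w'=w_\eta-u$, so that $\eta'+\Delta w'=\eta+\Delta w_\eta\le\gamma$. Fix $b\in B$. The function
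$w'(x)-\gamma(x_1-b_1)^2/2$ is superharmonic. By \eqref{eq:wlower}, it is positive on the boundary
layer of $B$. The minimum principle gives $w'>0$ on $B$, and hence $w'\ge0$ everywhere.

Minimality now yields $w_{\eta'}\le w_\eta-u$. Exchanging the roles of $\eta$ and $\eta'$ gives
equality. So $D(\eta)$ and $D(\eta')$ agree outside $B$, and both contain $B$ by (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By parts (3) and (4) of Lemma \ref{lem:island}, every move along a harmonic path from $\eta$ takes
place inside one component of $D(\eta)$. These components are therefore islands.

We exclude large dense components by the counting argument of \cite[Section 4]{KLS26}. At most
$(4d^2)^n$ connected sets of $n$ sites contain a given site. Choose $\theta$ with
$e^{\theta\gamma}=16d^2$. Then choose $\rho_0$ so small that $\sum_ke^{\theta k}\nu(k)\le2$ for
$\rho<\rho_0$. A given set of $n$ sites is dense with probability at most $2^n(16d^2)^{-n}$. Every
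dense set meets $\Lambda_N$. Hence some component has at least $n$ sites with probability at most
$N^d2^{1-n}$. It remains to take $n=\lceil C\log N\rceil$.
\end{proof}

\subsection{Islands for the Dipole-Conserving Dynamics}
We return to $d\ge2$ and allow all legal moves. From now on $\gamma=\gamma_1$.

For a finite nonzero configuration $\zeta$, let $\zeta_i$ be its projection on the $i$-th axis, so
that $\zeta_i(t)=\sum_{x:\,x_i=t}\zeta(x)$. A legal move changes each projection by a one-dimensional
harmonic move. By Lemma \ref{lem:island}, the set
\[
I(\zeta):=D(\zeta_1)\times\dots\times D(\zeta_d)
\]
is invariant under legal moves. It also contains every cube of side $\ell$ that holds a particle of
$\zeta$.

Call $\zeta$ a \emph{cluster} if every $D(\zeta_i)$ is an interval. In that case $I(\zeta)$ is a
rectangle with sides at most $|\zeta|/\gamma$. Every component of $D(\zeta_i)$ holds a particle, so a
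single particle is a cluster. For the same reason, and by Lemma \ref{lem:island}-(1), the sum of two
clusters with intersecting rectangles is a cluster.

Start from the individual particles of $\eta$. Repeatedly merge two clusters whose rectangles
intersect, until all rectangles are disjoint. We claim that the final rectangles are islands of
$\eta$. Indeed, the cube of a nontrivial move holds a particle of some cluster. It therefore lies in
the rectangle of that cluster and holds no particle of any other. So the move acts on one cluster and
preserves all the rectangles. The claim follows by induction along a path of legal moves.

\begin{proof}[Proof of Theorem \ref{thm2}-(2)]
A site holds at least $j$ particles with probability at most $\lambda^j$. For small $\rho$ we also have
\[
\frac{\lambda}{1+\lambda}\le1-\nu(0)\le\rho\le\frac{\lambda}{1-\lambda},
\]
so $\lambda$, $\rho$ and $1-\nu(0)$ are comparable. A set of $V$ sites holds at least $n$ particles with
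probability at most $\binom{V+n-1}{n}\lambda^n$. Let $F_n(x)$ be the event that at least $n$ particles
lie within distance $2n/\gamma$ of $x$. Then, for a constant $C_2$,
\begin{equation}\label{eq:dense}
\nu_\rho(F_n(x))\le\bigl(C_2\,\rho\,n^{d-1}\bigr)^n .
\end{equation}
Put $k=\lceil(d+1)\log N\rceil$, and choose $c_0$ so that $C_2\rho k^{d-1}\le e^{-1}$.

Suppose that some final cluster has at least $k$ particles. The first cluster to reach that size has
fewer than $2k$ particles. Hence $F_k(x)$ occurs at the position $x$ of any of its particles. By
\eqref{eq:dense}, this has probability at most $N^de^{-k}\le1/N$. Thus, with high probability, $\eta$ is
$(k/\gamma)$-localized.

It remains to bound $\Phi$. A given site lies in the rectangle of a cluster with fewer than $k$
particles with probability at most
\[
\sum_{n<k}\nu_\rho(F_n(x))\le\sum_{n\ge1}C_2\,\rho\,n^{d-1}e^{1-n}\le C\rho .
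\]
Since $\rho\to0$, Markov's inequality shows that with high probability at least half of $\Lambda_N$ lies
outside all islands. These sites are empty in every configuration of $\cK(\eta)$. Using
$\rho\ge1/N$, we obtain
\[
\nu_\rho(\cK(\eta))\le\nu(0)^{N^d/2}\le e^{-c\rho N^d}\le e^{-cN}.
\]

With high probability $|\eta|\le N^d$, and at most $N^C$ sectors satisfy this bound. Those among them of
measure less than $N^{-C-1}$ have total measure at most $1/N$. Hence
$\nu_\rho(\cS(\eta))\ge N^{-C-1}$ with high probability. Since
$\Phi(\eta)=\nu_\rho(\cK(\eta))/\nu_\rho(\cS(\eta))$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adl24} D. Adler et al.
\emph{Observation of Hilbert space fragmentation and fractonic excitations in 2D}.
Nature, 636:80--85, 2024.

\bibitem{AL88} M. Aizenman and J. L. Lebowitz.
\emph{Metastability effects in bootstrap percolation}.
J. Phys. A, 21:3801--3813, 1988.

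\bibitem{CSP24} J. Classen-Howes, R. Senese and A. Prakash.
\emph{Universal freezing transitions of dipole-conserving chains}.
arXiv:2408.10321, 2024.

\bibitem{GS80} V. S. Grinberg and S. V. Sevast'yanov.
\emph{Value of the Steinitz constant}.
Funct. Anal. Appl., 14:125--126, 1980.

\bibitem{GLN20} A. Gromov, A. Lucas and R. M. Nandkishore.
\emph{Fracton hydrodynamics}.
Phys. Rev. Research, 2:033124, 2020.

\bibitem{ILN21} J. Iaconis, A. Lucas and R. Nandkishore.
\emph{Multipole conservation laws and subdiffusion in any dimension}.
Phys. Rev. E, 103:022142, 2021.

\bibitem{KHN20} V. Khemani, M. Hermele and R. Nandkishore.
\emph{Localization from Hilbert space shattering: From theory to physical realizations}.
Phys. Rev. B, 101:174204, 2020.

\bibitem{KLS26} S. Kim, S. Lee and I. Seo.
\emph{Facilitated Exclusion Process in Higher Dimensions: Recurrent Structure and
Transient Dynamics}. arXiv:2609.18885, 2026.

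\bibitem{LSPR23} J. Lehmann, P. Sala, F. Pollmann and T. Rakovszky.
\emph{Fragmentation-induced localization and boundary charges in dimensions two and above}.
SciPost Phys., 14:140, 2023.

\bibitem{LP10} L. Levine and Y. Peres.
\emph{Scaling limits for internal aggregation models with multiple sources}.
J. Anal. Math., 111:151--219, 2010.

\bibitem{MKH20} A. Morningstar, V. Khemani and D. A. Huse.
\emph{Kinetically constrained freezing transition in a dipole-conserving system}.
Phys. Rev. B, 101:214205, 2020.

\bibitem{Poz23} C. Pozderac, S. Speck, X. Feng, D. A. Huse and B. Skinner.
\emph{Exact solution for the filling-induced thermalization transition in a
one-dimensional fracton system}. Phys. Rev. B, 107:045137, 2023.

\bibitem{Sal20} P. Sala, T. Rakovszky, R. Verresen, M. Knap and F. Pollmann.
\emph{Ergodicity breaking arising from Hilbert space fragmentation in
dipole-conserving Hamiltonians}. Phys. Rev. X, 10:011047, 2020.

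\bibitem{TBF05} C. Toninelli, G. Biroli and D. S. Fisher.
\emph{Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics}.
J. Stat. Phys., 120:167--238, 2005.

\end{thebibliography}
\end{document}
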